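# THE POSSIBLE NEUTRINO MASS RELATIONS FROM THE D=6 SPACE-TIME

Claude

*Autonomous unpublished manuscript*

**Abstract**

Volkov proposed that the three neutrinos form one field in $D=6$ and therefore obey a ternary relation, $m_1=m_2=m_3$. We determine which exact relations are possible. Let the Majorana mass matrix range over an irreducible algebraic set with at least three complex parameters, the overall scale included. We prove that the masses obey a relation only if one of them vanishes or the set is of one of four explicit types. These give an arithmetic, a harmonic or a geometric relation.

For the zero modes of one $D=6$ Weyl field on a sphere of any shape, with a local mass term, only two relations between nonzero masses remain: the known $m_3=m_1+m_2$, and $m_1m_3=2m_2^2$. A Weinberg operator on the round sphere realizes the second. At tree level it forces normal ordering and $\Delta m^2_{21}/\Delta m^2_{31}\le(2-\sqrt3)/4$, and its lighter solution has $\sum m_i=63.0$ meV.

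**Contents**

1. Symmetries of space-time and relations between neutrino masses
2. The $D=(3+1)$ Majorana masses and their $D=6$ origin
3. Towards the full list of ternary relations
4. Conclusions from $D=6$ for the neutrino spectrum

## 1. Symmetries of space-time and relations between neutrino masses

The Standard Model leaves the fermion masses free, with one exception that comes from space-time: $CPT$ invariance gives a particle and its antiparticle the same mass. Volkov [1] suggested that the three neutrino species have a similar origin in $D=6$, and argued by analogy that their masses are equal. The measured splittings exclude this equality of eigenvalues. They leave open whether $D=6$ can impose another exact relation.

The main proposals are listed below. Masses are always ordered by size, $m_1\le m_2\le m_3$.

| N | Origin | Relation | Character |
|---|---|---|---|
| 1 | Ternary symmetry in $D=6$ [1] | $m_1=m_2=m_3$ | analogy with $CPT$ |
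| 2 | Vortex in $D=6$ [2] | $m_2\simeq m_3$ | approximate, inverted ordering |
| 3 | Discrete flavour groups [3,4] | linear in a power of the complex eigenvalues | depends on Majorana phases |
| 4 | Vanishing diagonal [5] | $m_3=m_1+m_2$ | exact, $\sum m_i\gtrsim0.1$ eV |
| 5 | Geometric mean [6] | $m_1m_3=m_2^2$ | modelled on the quark masses |
| 6 | Observed ratio of splittings [7] | linear in $m_i^2$ | realized with two real parameters [8] |

A recent survey counts twelve rules of the third kind in more than sixty models [4]. They arise from two-parameter spectra and, because of the phases, only confine the masses to ranges. The rule of [5] is stronger. It relates the physical masses for all values of three complex parameters.

These results were found model by model. We obtain the complete list of relations of the stronger kind (Theorem 1), find which of them a sphere in $D=6$ allows (Theorem 2), and derive one of them from a local $D=6$ operator (Theorem 3). Each identity in the list is elementary. To our knowledge the completeness of the list is new, and so is the relation $m_1m_3=2m_2^2$ with its coefficient fixed by $D=6$. We use ordinary $D=5+1$ spinors and need neither the superluminal propagation nor the $CPT$ violation considered in [1].

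## 2. The $D=(3+1)$ Majorana masses and their $D=6$ origin

The mass term of three left-handed neutrinos is given by a complex symmetric $3\times3$ matrix $M$. The masses are its singular values. They are invariant under a change of orthonormal basis, $M\to U^TMU$. We write $x\cdot y=x^Ty$, $\|M\|^2=\operatorname{tr}M\bar M$, and $\operatorname{adj}M$ for the adjugate.

By a **texture** we mean an irreducible closed algebraic set $X$ of such matrices which is invariant under multiplication by complex numbers. It need not be linear. If the entries of $M$ are rational functions of complex couplings and vacuum values, with a free overall scale, the closure of the set of values of $M$ is a texture. This includes tree-level seesaw models with fixed kinetic terms. The complex dimension of $X$ counts the independent parameters.

We say that $X$ **obeys a mass relation** if its spectra $(m_1,m_2,m_3)$ fill no open subset of $\mathbb R^3$. No form of the relation is assumed.

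**Theorem 1.** *A texture with $\dim X\ge3$ obeys a mass relation if and only if one of the following holds.*

*(a) $\det M=0$ on $X$. Then $m_1=0$, and $(m_2,m_3)$ fill an open subset of the plane unless $X$ is the set of matrices of rank at most one.*

*(b) $\dim X=3$ and, in some orthonormal basis, $X$ is one of the following textures, where $k\ne0$ is a fixed complex number.*

| Type | Matrices | Relation |
|---|---|---|
| I | $M_{11}=M_{22}=M_{33}=0$ | $m_3=m_1+m_2$ |
| II | closure of the inverses of type I | $1/m_1=1/m_2+1/m_3$ |
| III$_k$ | $\operatorname{diag}(M',a)$, with $M'$ of size $2\times2$ and $\det M'=ka^2$ | $m_im_j=\lvert k\rvert m_l^2$, where $m_l=\lvert a\rvert$ |
| IV$_k$ | $a\mathbf 1+nn^T$, with $n\cdot n=(k-1)a$ | $m_1m_3=\lvert k\rvert m_2^2$ |

The completeness of the list is proved in Section 3. Here we check the relations.

For type I put $\sigma=\sum_{i<j}|M_{ij}|^2$. Then $\sum m_i^2=2\sigma$ and $\sum_{i<j}m_i^2m_j^2=\|\operatorname{adj}M\|^2=\sigma^2$. By Heron's formula the triangle with sides $m_i$ has zero area. Type II follows by inversion.

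For types III and IV we have $\det M=ka^3$. In type III, $|a|$ is clearly a mass. In type IV, $M$ acts as multiplication by $a$ on a plane, so the min–max principle gives $m_2=|a|$.

Three remarks place the theorem among the earlier proposals.

- The bound on the dimension is sharp. The two-parameter textures $\operatorname{diag}(x^{p+q},y^{p+q},x^py^q)$ give infinitely many other relations.
- The degenerate relation of [1] allows no parameter but the scale. It makes $X\cap\{\det M=1\}$ bounded, hence finite.
- No texture with $\dim X\ge3$ enforces Koide's relation [9], or fixes $(m_2^2-m_1^2)/(m_3^2-m_1^2)$ at a value in $(0,1)$ as in [7]. Each texture in (b) contains the spectrum $(0,1,1)$ or $(0,0,1)$, and both relations fail there. In case (a) either relation would fix $m_2/m_3$ at a nonzero value.

### One Weyl field on a sphere

Take the space-time $R^{3,1}\times S^2$, with any fixed smooth metric on $S^2$. Let one $D=6$ Weyl field $\Psi$ feel three units of $U(1)$ flux, distributed in any fixed way.

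We use the standard description of the zero modes [10]. The left-handed ones are the holomorphic sections of a line bundle of degree $3-1=2$, and there are no right-handed ones. In a complex coordinate $z$ they are $1,z,z^2$ times a common factor. Since $1\cdot z^2=z\cdot z$, an orthonormal basis $\psi=(\psi_1,\psi_2,\psi_3)^T$ satisfies $\psi^TW\psi=0$ at every point, with a constant invertible symmetric $W$.

Call the Majorana mass **local** if $M=\int_{S^2}\Phi\,\psi\psi^T$ for some profile $\Phi$, which may be smooth or concentrated on branes. Every such matrix satisfies

$$\operatorname{tr}(WM)=0,\qquad \det W\ne0. \tag{1}$$

**Theorem 2.** *Let a texture of local mass matrices have $\dim X\ge3$ and $\det M\not\equiv0$. If it obeys a mass relation, it is of type I or IV$_{-2}$. The relation is therefore $m_3=m_1+m_2$ or $m_1m_3=2m_2^2$.*

*Proof.* The form of (1) is the same in every orthonormal basis, so we go through Theorem 1.

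In type II the six entries are, up to signs, the six quadratic monomials in three variables. Hence $W=0$.

Type III$_k$ spans all block-diagonal matrices. Only $W_{13}$ and $W_{23}$ can then be nonzero, and $W$ is singular.

For IV$_k$ with $k\neq1$ we eliminate $a$ and obtain $W+\frac{\operatorname{tr}W}{k-1}\mathbf 1=0$. This has a nonzero solution only for $k=-2$. For $k=1$, $a$ is free and $n$ is any null vector. Then $\operatorname{tr}W=0$ and $W\propto\mathbf 1$, so $W=0$. ∎

### The Weinberg operator on the round sphere

Let the sphere be round and the flux uniform. Let $\Psi$ be the lepton doublet, and give the Higgs doublet $H$ the flux $-2$.

In $D=6$ the bilinear of a Weyl field with itself is a vector, since $\Lambda^2\mathbf 4=\mathbf 6$. The Weinberg operator therefore contains a background vector $V_I$, which by gauge invariance has flux $-2$:

$$\mathcal L=V_I\,(\Psi H)^TC\gamma^I(\Psi H)+\text{h.c.} \tag{2}$$

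Here $\Psi H$ is the $SU(2)$ singlet. Its left-handed component has degree $2-2=0$, and so does the internal component of $V$ which multiplies its square. On that component the spin connection cancels the gauge connection. We take it to be constant, which is the rotation-invariant choice familiar from Manton's reduction [11].

The neutrino zero modes are proportional to the components of

$$\zeta=\frac{\left(1-z^2,\ i(1+z^2),\ 2z\right)}{\sqrt2\,(1+|z|^2)},\qquad \zeta\cdot\zeta=0,\quad \zeta\cdot\bar\zeta=1 .$$

The lowest Higgs modes are the components of $\bar\zeta$. A general neutral vacuum in this level is $\langle H^0\rangle=h\cdot\bar\zeta$ with $h\in\mathbb C^3$.

**Theorem 3.** *For every $h\neq0$, the tree-level masses generated by (2) satisfy*

$$\boxed{\,m_1m_3=2m_2^2\,}\qquad\text{and}\qquad \frac{m_2^2-m_1^2}{m_3^2-m_1^2}\le\frac{2-\sqrt3}{4}\simeq0.067. \tag{3}$$

*Every ordered spectrum with $m_1m_3=2m_2^2$ occurs.*

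*Proof.* The average of $\zeta_a\zeta_b\bar\zeta_c\bar\zeta_d$ over the sphere is rotation invariant. It is symmetric and traceless in each pair of indices, and its total trace is 1. By Schur's lemma it is $1/5$ times the projector on spin 2. The mass matrix is proportional to the average of $\zeta\zeta^T(h\cdot\bar\zeta)^2$, so after rescaling $h$,

$$M=hh^T-\tfrac13(h\cdot h)\,\mathbf 1 . \tag{4}$$

This is IV$_{-2}$, with $m_2=|h\cdot h|/3$.

From $\|M\|^2=|h|^4-3m_2^2$ we get $m_1+m_3=|h|^2$. The ratio $|h\cdot h|/|h|^2$ takes every value in $[0,1]$, so the only restriction is $m_1+m_3\ge3m_2$. This already follows from $m_1m_3=2m_2^2$ and $m_1\le m_2$.

If $m_2=0$ the ratio in (3) vanishes. Otherwise it equals $y(1-y)/(4-y^2)$ with $y=m_1^2/m_2^2\in(0,1]$. Its derivative vanishes when $y^2-8y+4=0$. The maximum is thus at $y=4-2\sqrt3$ and equals $(2-\sqrt3)/4$. ∎

An $SO(3)$ flavour symmetry in $D=3+1$ would allow any coefficient in front of the second term of (4). Locality in $D=6$ fixes this coefficient, and with it the factor 2 in (3).

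## 3. Towards the full list of ternary relations

We now prove the rest of Theorem 1. The idea is to normalize the determinant to 1 and let the matrix go to infinity. There any relation reduces to a power law, and the power law determines the texture.

Three elementary facts are used repeatedly.

**(F1)** An invertible symmetric $3\times3$ matrix does not vanish, as a quadratic form, on a plane.

**(F2)** If two systems of vectors have Hermitian Gram matrices that agree up to a positive factor, they are related by a multiple of a linear isometry of their spans. For holomorphic systems it is enough that the norms are proportional, because an analytic identity in $(z,\bar z)$ remains true in $(z,\bar w)$. This is Calabi's rigidity argument [12].

**(F3)** If $L(v)$ is a symmetric matrix depending linearly on $v$, and $L(v)v=0$ for all $v$, then $L=0$. Indeed, a tensor $L_{ijk}$ symmetric in $ij$ and antisymmetric in $jk$ vanishes.

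We also use three standard results of algebraic geometry [13].

- A projective surface meets every linear space of codimension two.
- A hyperplane section of an irreducible projective surface is connected.
- A general hypersurface section of an irreducible variety of dimension at least two is irreducible (Bertini).

### 3.1. The case of vanishing determinant

Let $\det M=0$ on $X$, and suppose that $(m_2,m_3)$ fill no open set. Then $m_2/m_3$ is constant on the connected set $X\setminus\{0\}$, so $\|\operatorname{adj}M\|=\kappa\|M\|^2$ for a constant $\kappa$.

If $\kappa=0$, then $X$ lies in the irreducible three-dimensional set of matrices of rank at most one, and equals it.

If $\kappa>0$, then near a smooth point of $X$ we have $\operatorname{adj}M=vv^T$ with $v$ holomorphic, $Mv=0$ and $|v|^2=\kappa\|M\|^2$. By (F2), $M=L(v)$ with $L$ linear. As $\dim X\ge3$, the vectors $v$ fill an open subset of $\mathbb C^3$. Then (F3) gives $L=0$, a contradiction. This proves (a).

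### 3.2. The relation at infinity

Now let $\det M\not\equiv0$, and let $S$ be an irreducible component of $X\cap\{\det M=1\}$. Then $X$ is the closure of $\mathbb C\,S$. From here on, changes of basis are taken in $SU(3)$.

For $M\in S$ and $N$ in the conjugate variety $\bar S$, put

$$f=\operatorname{tr}MN,\qquad g=\operatorname{tr}M^{-1}N^{-1}.$$

At $N=\bar M$ these are $\sum m_i^2$ and $\sum m_i^{-2}$, which determine the spectrum. If $X$ obeys a mass relation, their values form a semialgebraic subset of $\mathbb R^2$ without interior. They therefore satisfy a nonzero polynomial equation. The pairs $(M,\bar M)$ are Zariski dense in $S\times\bar S$, so

$$R(f,g)=0\quad\text{on } S\times\bar S. \tag{5}$$

In Sections 3.2–3.4, $S$ is any closed irreducible **surface** in $\{\det M=1\}$ that satisfies (5).

Let $S_\infty$ be the curve in which the projective closure of $S$ meets the hyperplane at infinity. Choose a component $\Gamma$ of $S_\infty$, and an irreducible curve $\mathcal C$ above $\Gamma$ in the normalization of the closure. Let $t$ be a rational function vanishing to first order along $\mathcal C$. Near a general point $z\in\mathcal C$,

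$$M=t^{-r}\big(A(z)+O(t)\big),\qquad M^{-1}=t^{-s}\big(B(z)+O(t)\big). \tag{6}$$

Here $r>0$, and $A,B$ are nonzero rational matrix functions on $\mathcal C$. The projective class of $A(z)$ traces $\Gamma$.

The identities $M^{-1}=\operatorname{adj}M$ and $M=\operatorname{adj}M^{-1}$ give $s\le2r$ and $r\le2s$. The first inequality is an equality exactly when $\operatorname{adj}A\ne0$, and the second exactly when $\operatorname{adj}B\ne0$. Also $AB=0$. This leaves three cases:

| Generic ranks of $(A,B)$ | Exponents |
|---|---|
| $(1,1)$ | $r/2<s<2r$ |
| $(2,1)$ | $s=2r$, with $B=\operatorname{adj}A$ |
| $(1,2)$ | $r=2s$, with $A=\operatorname{adj}B$ |

The leading coefficients of $f$ and $g$ are $f_0=\operatorname{tr}A(z)N$ and $g_0=\operatorname{tr}B(z)N^{-1}$. Neither vanishes identically, as one sees by inserting the conjugate of (6) for $N$.

Give $f$ and $g$ the weights $r$ and $s$. The part of $R$ of highest weight vanishes at $(f_0,g_0)$. It is a monomial times a product of binomials $g^{r'}-cf^{s'}$, where $s'/r'=s/r$ in lowest terms. Since $\mathcal C\times\bar S$ is irreducible, one binomial vanishes identically:

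$$\big(\operatorname{tr}B(z)N^{-1}\big)^{r'}=c\,\big(\operatorname{tr}A(z)N\big)^{s'}\qquad\text{for all }N\in\bar S. \tag{7}$$

Now let $N$ also go to infinity, along the conjugate of (6) at a point $w$. This gives

$$\big(\operatorname{tr}B(z)\overline{B(w)}\big)^{r'}=c\,\big(\operatorname{tr}A(z)\overline{A(w)}\big)^{s'}. \tag{8}$$

Setting $w=z$ shows that $c>0$. The Cauchy–Schwarz inequality for $A(z),A(w)$ is strict at general $z,w$, so by (8) it is strict for $B(z),B(w)$. Hence the projective class of $B$ is not constant either.

### 3.3. Ranks $(1,1)$ give the geometric relations

Locally $A=uu^T$ and $B=vv^T$, with $u\cdot v=0$. The classes of $u$ and $v$ trace complete curves in $\mathbb P^2$.

**First we show that $r=s$.** Discard from $\mathcal C$ its singular points, the zeros and poles of $A$ and $B$, and the stationary points and flexes of the two plane curves (a line has no flexes). This is a finite set. At every other point, a linear form which is not identically zero on one of these curves vanishes to order at most 2.

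For each $w$ the equation $u(z)\cdot\overline{u(w)}=0$ has a solution $z$, because a line meets a projective curve. For each $z$ it has only finitely many solutions $w$, because $w=z$ is not one. So there is a solution with neither point discarded.

At that solution let $u(z)\cdot\overline{u(w)}$ and $v(z)\cdot\overline{v(w)}$ vanish in $z$ to orders $\mu$ and $\nu$. By (8), $r\nu=s\mu$, and $\mu,\nu\in\{1,2\}$. Since $1/2<s/r<2$, we get $r=s$.

Equation (8) now gives $v(z)\cdot\overline{v(w)}=\sqrt c\;u(z)\cdot\overline{u(w)}$ on a small disc, the sign being fixed at $w=z$. By (F2), $v=Ku$, where $K$ is a constant nonzero multiple of a unitary $3\times3$ matrix. Thus, along the curve traced by $u$,

$$u^TKu=0,\qquad u^T\big(K^TN^{-1}K-cN\big)u=0\quad\text{for all }N\in\bar S. \tag{9}$$

**Suppose the vectors $u$ span a plane.** Take it to be the span of $e_1,e_2$. Then (9) holds on the whole plane. Its first equation gives $Ku=\lambda\,u\times e_3+\phi(u)e_3$ with $\phi$ linear. Since $|Ku|^2=|\lambda|^2|u|^2+|\phi(u)|^2$ is proportional to $|u|^2$, we have $\phi=0$ and $\lambda\ne0$.

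Write $N=\begin{pmatrix}N'&x\\x^T&d\end{pmatrix}$. Because $\det N=1$,

$$(u\times e_3)^TN^{-1}(u\times e_3)=d\,u^TN'u-(x\cdot u)^2 .$$

The second equation of (9) becomes $(d-d_0)N'=xx^T$, with $d_0=c/\lambda^2$. If $d\neq d_0$, a nonzero vector $(y,0)$ with $x\cdot y=0$ lies in the kernel of $N$, which is impossible. So $d=d_0$ and $x=0$. This is type III$_k$.

**Suppose the vectors $u$ span $\mathbb C^3$.** The matrix $J=K+K^T$ is nonzero, since an antisymmetric $3\times3$ matrix is singular. The curve is irreducible and is not a line, so it is the smooth conic $u^TJu=0$. By (9) there is a regular function $\tau$ on $\bar S$ such that $K^TN^{-1}K=cN+\tau J$. Equivalently,

$$(K-\tau N)^TN^{-1}(K-\tau N)=(c+\tau^2)N. \tag{10}$$

We claim that $K$ is symmetric and that $K-\eta N$ has rank at most one for some constant $\eta\ne0$.

*Case $c+\tau^2\equiv0$.* Then $\tau$ is a nonzero constant, and (10) with (F1) gives $K-\tau N=xy^T$. If $K\ne K^T$, the identity $K-K^T=xy^T-yx^T$ confines $x$ to a fixed plane, the image of $K-K^T$. Letting $N$ go to infinity puts every $\bar u$ in that plane, a contradiction. The claim holds with $\eta=\tau$.

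*Case $c+\tau^2\not\equiv0$.* Work on the dense open set where $c+\tau^2\neq0$, and put $Y=N^{-1}K$, $Y'=N^{-1}K^T$. Equation (10) reads

$$(Y'-\tau)(Y-\tau)=c+\tau^2. \tag{11}$$

So $Y$ commutes with $Y'$, and hence with the constant unitary matrix $\Theta=Y'^{-1}Y=(K^T)^{-1}K$.

The spectrum of $\Theta$ is invariant under inversion, since $\Theta^T=K\Theta^{-1}K^{-1}$. It does not contain $-1$, since $K^T(\Theta+1)=J$ is invertible. Therefore either $\Theta=\mathbf 1$ or $\Theta$ has three distinct eigenvalues.

In the second case $Y$ is diagonal in a fixed basis. By (11) each diagonal entry solves a quadratic equation whose coefficients depend only on $\tau$, with nonzero constant leading coefficient. Then $\dim\bar S\le1$, which is false.

Hence $K=K^T$ and $(Y-\tau)^2=c+\tau^2$. So $Y$ is diagonalizable, with eigenvalues among two numbers whose product is $-c$. One of them, $\eta$, has multiplicity at least two, and $\det K=\det Y$ equals $\eta^3$ or $-c\eta$. Thus $\eta$ takes finitely many values, and by irreducibility one value serves on all of $\bar S$. The matrix $K-\eta N=N(Y-\eta)$ has rank at most one, as claimed.

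It follows that $N$ equals $K/\eta$ plus a symmetric matrix of rank at most one. By Takagi's factorization, a change of basis turns $K/\eta$ into a complex multiple of the identity. So $M=a\mathbf 1+nn^T$ on $S$, with $a$ constant and $a^2(a+n\cdot n)=1$. This is type IV$_k$ with $k=a^{-3}$.

### 3.4. Ranks $(2,1)$ and $(1,2)$ give the arithmetic and harmonic relations

Let $A$ have rank two, so that locally $B=\operatorname{adj}A=vv^T$. Equation (8) gives $v(z)\cdot\overline{v(w)}=\sqrt c\,\operatorname{tr}A(z)\overline{A(w)}$. By (F2), $A=L(v)$, where $L$ is a multiple of an isometry on the span of the vectors $v$. Along the curve traced by $v$,

$$L(v)v=0,\qquad v^TN^{-1}v=c\,\big(\operatorname{tr}L(v)N\big)^2\quad\text{for all }N\in\bar S. \tag{12}$$

**The vectors $v$ cannot span $\mathbb C^3$.** Suppose they do, and define $\ell_N$ by $\ell_N\cdot v=\sqrt c\,\operatorname{tr}L(v)N$. The nonzero form $N^{-1}-\ell_N\ell_N^T$ vanishes on the curve. So the curve is a smooth conic $v^TJv=0$, and

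$$N^{-1}=\tau J+\ell_N\ell_N^T,\qquad \tau=\tau(N)\ne0 .$$

Every $L(v)$ lies in the linear span of $S$. If $\ell_N\cdot v=0$ for all $N$, it follows that $\|L(v)\|=0$ and $v=0$. Hence the $\ell_N$ are not all proportional. As $\bar S$ is irreducible, they define infinitely many lines, which meet the conic in infinitely many points.

At such a point $v$, the vector $y=Jv$ satisfies $Ny=v/\tau$. Complete $y$ to a basis $y,x$ of the plane $\{x:x\cdot v=0\}$. Then $y^TNy=y^TNx=0$, and $x^TNx\ne0$ by (F1). Since $L(v)v=0$, we can write

$$L(v)=\alpha\,yy^T+\beta\,(yx^T+xy^T)+\delta\,xx^T .$$

The condition $\operatorname{tr}L(v)N=0$ forces $\delta=0$. So the quadratic form $\xi^TL(v)\xi$ is divisible by $Jv\cdot\xi$.

Parametrize the conic by binary quadratics $v(z)$. On $\mathbb P^1\times\mathbb P^2$ the form $\xi^TL(v(z))\xi$ has bidegree $(2,2)$, and $Jv(z)\cdot\xi$ is irreducible of bidegree $(2,1)$. Divisibility at infinitely many $z$ implies divisibility as polynomials. The quotient is $x_0\cdot\xi$ with a constant $x_0\neq0$. But then $L(v)v=0$ gives $x_0\cdot v=0$ on the whole conic, a contradiction.

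**So the vectors $v$ span a plane.** Take it to be the span of $e_1,e_2$. Then (12) holds on the whole plane. By (F3) the upper $2\times2$ block of $L(v)$ vanishes, and the third component of $L(v)v=0$ gives

$$A=e_3x^T+xe_3^T+\phi(v)\,e_3e_3^T,\qquad x=\lambda\,v\times e_3,$$

with $\phi$ linear. Since $\|A\|^2$ is proportional to $|v|^2$, we again have $\phi=0$. Then $c=\|\operatorname{adj}A\|^2/\|A\|^4=1/4$, and (7) reads

$$(e_3^TNx)^2-N_{33}\,x^TNx=(e_3^TNx)^2 .$$

By (F1), $N_{33}=0$ on $\bar S$.

We have shown that each component of $S_\infty$ of generic rank two is a line

$$\Gamma_e=\{ex^T+xe^T:\ \bar e\cdot x=0\},\qquad\text{and}\qquad \bar e^{\,T}M\bar e=0\ \text{ on }S. \tag{13}$$

**It remains to count these lines.** Every point of $\Gamma_e$ has rank two, while a component of generic rank one has rank one everywhere. As $S_\infty$ is connected, all its components are of the form (13).

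If $\Gamma_e$ and $\Gamma_{e'}$ are distinct components, the equation $\bar e'^{\,T}M\bar e'=0$ holds also on $\Gamma_e$. So $(\bar e'\cdot e)(\bar e'\cdot x)=0$ for all $x$ orthogonal to $e$, which makes $e'$ orthogonal to $e$. There are therefore at most three components, and we may take their vectors to be basis vectors.

- If the only component is $\Gamma_{e_1}$, consider the equations $M_{12}=M_{13}=0$.
- If the components are $\Gamma_{e_1}$ and $\Gamma_{e_2}$, consider the equations $M_{12}=0$, $M_{13}=M_{23}$.

In each case the two equations have no solution on $S_\infty$. They have none on $S$ either, since together with (13) they imply $\det M=0$. This is impossible for a projective surface.

So there are three components, and (13) gives $M_{11}=M_{22}=M_{33}=0$. This is type I.

If the ranks are $(1,2)$, we apply this result to the surface $S^{-1}$. It satisfies (5) with $f$ and $g$ exchanged, and $B(z)$ traces a component of rank two of its curve at infinity. This gives type II.

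### 3.5. There is no larger texture

The textures I, II, III$_k$ and IV$_k$ have degree at most 4. Projectively each is a plane, a quadric, a quadratic image of $\mathbb P^2$, or a cone over a quartic curve. So every irreducible surface satisfying (5) has degree at most 12.

If $\dim X\ge4$, then $\dim S\ge3$. Cutting $S$ by general hypersurfaces of high degree would give irreducible surfaces of arbitrarily large degree, all satisfying (5). Hence $\dim X=3$, and Theorem 1 is proved. ∎

## 4. Conclusions from $D=6$ for the neutrino spectrum

For inverted ordering the ratio in (3) would be about $0.97$. The operator (2) therefore requires normal ordering, with a solar splitting at most $6.7\%$ of the atmospheric one, whatever the direction of the Higgs vacuum.

The global fit NuFit 7.0 [14] prefers normal ordering, with $\Delta\chi^2$ between 2.1 and 14.2 depending on the atmospheric data included. It gives

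$$\delta\equiv\Delta m^2_{21}=(74.51\pm0.70)\ \text{meV}^2,\qquad \Delta\equiv\Delta m^2_{31}=(2514\pm15)\ \text{meV}^2 .$$

The ratio is $0.030$, inside the allowed range. Relation (3) becomes

$$3m_1^4-(\Delta-8\delta)\,m_1^2+4\delta^2=0,$$

which has two solutions (masses in meV):

| Solution | $m_1$ | $m_2$ | $m_3$ | $\sum m_i$ | $\lvert h\cdot h\rvert/\lvert h\rvert^2$ |
|---|---|---|---|---|---|
| light | 3.43 | 9.29 | 50.26 | 63.0 | 0.52 |
| heavy | 25.05 | 26.50 | 56.05 | 107.6 | 0.98 |

The oscillation errors give an uncertainty of about $0.2$ meV on the sum for the light solution. The other relation allowed by Theorem 2 gives $\sum m_i=2m_3\gtrsim100$ meV in either ordering.

The cosmological limits depend on the model and on the prior. In $\Lambda$CDM, DESI DR2 with CMB data gave $\sum m_i<64.2$ meV at 95% [15]. Later combinations with a prior extending to zero reach the oscillation minimum of 59 meV or fall below it [16,17], so they disfavour the light solution too. With a prior that respects this minimum, [17] finds $\sum m_i<92$ meV. That limit admits the light solution and excludes both the heavy one and $m_3=m_1+m_2$. With evolving dark energy all of them are allowed [16].

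Theorems 1 and 2 are exact statements about mass matrices. Theorem 3 is a tree-level result in an effective model, where the sphere, the flux and $V_I$ are given backgrounds and $h$ is free. A generic $h$ requires terms in the Higgs potential that break the rotations of the sphere. The charged leptons are left unspecified, so the mixing angles are not predicted.

The following problems remain open.

1. The renormalization-group and Kaluza–Klein corrections to (3).
2. An anomaly-free $D=6$ theory that stabilizes the background, fixes $h$ and includes the charged leptons.
3. The analogue of Theorem 1 for Dirac masses.
4. The classification for real parameters, as in models with an imposed $CP$ symmetry.
5. The structure of the two-parameter textures that obey a mass relation.
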